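# Amplitude and threshold cross section of $\gamma^*\gamma^*\to\pi^+\pi^-\pi^0$ at one loop in chiral perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete $O(p^6)$ amplitudes for $\gamma^*\gamma^*\to\pi^+\pi^-\pi^0$ and $\gamma^*\gamma^*\to3\pi^0$ in two-flavour chiral perturbation theory, for arbitrary invariant masses of both photons. They are expressed in closed form through the two-point function and the scalar triangle function. Every constant is fixed by $\pi\pi$ scattering, the pion vector and transition form factors, and $\gamma^*\to3\pi$. We also obtain the threshold cross section as a function of both photon masses.

---

Chiral perturbation theory (ChPT) [1,2] gives the low-energy expansion of QCD amplitudes with pions and photons. The production of three pions by two photons tests both the chiral anomaly [3] and the $\pi\pi$ interaction. It is also the subprocess behind the three-pion contribution to hadronic light-by-light scattering [4]. In that application, and in tagged $e^+e^-$ experiments, the photons are virtual.

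The leading amplitude follows from current algebra [5]. Bos, Lin and Shih [6] rederived it in ChPT and studied its dependence on one photon mass. The crossed process is treated at tree level in Ref. [7]. Talavera et al. [8] corrected the numerical tree-level cross section, computed the one-loop terms for real photons, and found them to be very large. Ametller et al. [9] gave the real-photon amplitudes in generalized ChPT, and Ref. [4] contains a resonance model, again for real photons. To our knowledge no one-loop result exists when either photon is off shell. In this letter we give it with both photons off shell. The result is eqs. (15)–(22).

We work in the isospin limit, with physical pion mass $m$ and decay constant $f$. The pions are described by a unit four-vector $(N^0,\mathbf N)$, with $\mathbf N=\boldsymbol\pi/f$. The photon enters as an isoscalar field $B$ and an isovector field $v$, both equal to $eA$. By $G$ parity, a two-photon amplitude with three pions is linear in each. With $D\mathbf N=d\mathbf N+v\,\hat{\mathbf 3}\times\mathbf N$, define

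$$
\mathbf u=D\mathbf N+\frac{\mathbf N\,(\mathbf N\cdot d\mathbf N)}{N^0(1+N^0)},\qquad
\boldsymbol\Gamma=v\,\hat{\mathbf 3}-\frac{\mathbf N\times D\mathbf N}{1+N^0},\qquad
\mathbf t=N^0\hat{\mathbf 3}+\frac{N^3\mathbf N}{1+N^0}.
\tag{1}
$$

These are the vielbein and connection of the three-sphere, and the Killing vector of rotations in the $(0,3)$ plane. We write $\nabla=d+\boldsymbol\Gamma\times$. The curvature is $v_{\mu\nu}\mathbf t-\mathbf u_\mu\times\mathbf u_\nu$.

For two flavours the Wess–Zumino–Witten term is the coupling of $B$ to the topological current [10]:

$$
\mathcal L^{(4)}_{\rm odd}\,d^4x=-\frac{1}{4\pi^2}B\wedge\Omega,\qquad
\Omega=\omega-\tfrac12dv\wedge\alpha,
\tag{2}
$$

where $\omega=u^1\wedge u^2\wedge u^3$ and $\alpha=\mathbf t\cdot\mathbf u=N^0dN^3-N^3dN^0$. Our orientation is $dx^\mu dx^\nu dx^\rho dx^\sigma=\epsilon^{\mu\nu\rho\sigma}d^4x$. Since $d\omega=\frac12dv\wedge d\alpha$, the form $\Omega$ is closed.

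At order $p^6$, Bijnens, Girlanda and Talavera [11] showed that thirteen operators span the odd sector. In their notation, and up to factors of $i$, these are the following traces contracted with $\epsilon^{\mu\nu\alpha\beta}$:

$$
\begin{aligned}
o_{1,\dots,5}:&\ \ {\rm Tr}\,\chi_+[f_-,uu],\ \ {\rm Tr}\,\chi_-\{f_+,uu\},\ \ {\rm Tr}\,\chi_-f_+f_+,\ \ {\rm Tr}\,\chi_-f_-f_-,\ \ {\rm Tr}\,\chi_+[f_+,f_-],\\
o_{6,7,8}:&\ \ {\rm Tr}f_+\,{\rm Tr}\,\chi_-uu,\ \ {\rm Tr}f_+\,{\rm Tr}f_+\chi_-,\ \ ({\rm Tr}f_+)^2\,{\rm Tr}\chi_-,\\
o_{9,10}:&\ \ {\rm Tr}f_{+\gamma\mu}\,{\rm Tr}\,h^\gamma{}_\nu u_\alpha u_\beta,\ \ {\rm Tr}f_{+\gamma\mu}\,{\rm Tr}f_-{}^\gamma{}_\nu u_\alpha u_\beta,\\
o_{11,12,13}:&\ \ {\rm Tr}f_{+\mu\nu}\,{\rm Tr}f_{+\gamma\alpha}h^\gamma{}_\beta,\ \ {\rm Tr}f_{+\mu\nu}\,{\rm Tr}f_{+\gamma\alpha}f_-{}^\gamma{}_\beta,\ \ {\rm Tr}\nabla^\gamma f_{+\gamma\mu}\,{\rm Tr}f_{+\nu\alpha}u_\beta .
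\end{aligned}
$$

Only four are independent in our case, where $f_\pm$ is the electromagnetic tensor $F_{\mu\nu}$ times a matrix.

- For equal quark masses $\chi_+\propto1$ and ${\rm Tr}\chi_-=0$. Hence $o_1,o_4,o_5,o_8$ vanish, and $o_2,o_3$ reduce to $o_6,o_7$.
- The tensor $F_{\gamma\mu}F^\gamma{}_\nu$ is symmetric, so $o_{10}$ and $o_{12}$ vanish.
- Since $\epsilon^{\mu\nu\alpha\beta}F_{\mu\nu}F_{\gamma\alpha}\propto\delta^\beta_\gamma$, the operator $o_{11}$ contains only $\nabla^\gamma u_\gamma$. The equation of motion turns it into $o_7$.
- In $o_9$ we may replace $h_{\gamma\nu}$ by $2\nabla_\gamma u_\nu$, because the difference is $o_{10}$. The second trace then becomes a derivative of $\omega$, which we integrate by parts.

The traceless parts of $u$, $f_+$ and $\chi_-$ are proportional to $\mathbf u$, $v_{\mu\nu}\mathbf t$ and $m^2\mathbf N$. For any number of pions we are therefore left with

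$$
4\pi^2\mathcal L^{(6)}_{\rm odd}\,d^4x=\frac{a_0}{2}N^3\,dB\wedge dv-\frac{b_0}{6}\,dB\wedge\epsilon_{abc}N^aDN^b\wedge DN^c+\tilde B\wedge(a_1\,dv\wedge\alpha-b_1\,\omega).
\tag{3}
$$

Here $\tilde B_\mu=\partial^\lambda(\partial_\mu B_\lambda-\partial_\lambda B_\mu)$, and $a_0,b_0$ are of order $m^2$.

In the even sector we need [2]

$$
\begin{aligned}
\mathcal L^{(2)}_{\rm even}={}&\tfrac12f_0^2\,\mathbf u_\mu\!\cdot\mathbf u^\mu+f_0^2m_0^2N^0,\\
\mathcal L^{(4)}_{\rm even}={}&l_1(\mathbf u_\mu\!\cdot\mathbf u^\mu)^2+l_2(\mathbf u_\mu\!\cdot\mathbf u_\nu)^2+l_4m_0^2N^0\,\mathbf u_\mu\!\cdot\mathbf u^\mu\\
&+(l_3+l_4)m_0^4(N^0)^2-l_6\,v^{\mu\nu}\,\mathbf t\cdot(\mathbf u_\mu\times\mathbf u_\nu).
\end{aligned}
\tag{4}
$$

The $l_4$ term has been rewritten with the equation of motion. Terms quadratic in $v$ are omitted.

We generate the loops by the background-field method, which was applied to the anomalous divergences in Refs. [11,12]. Move $N$ along a geodesic with tangent $\boldsymbol\xi$ and parameter $\tau$. Cartan's formula gives the first of the relations

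$$
\frac{d\Omega}{d\tau}=\tfrac12\,d\big[\boldsymbol\xi\cdot(\mathbf u\times\mathbf u)-dv\;\mathbf t\cdot\boldsymbol\xi\big],\qquad
\frac{d^2\Omega}{d\tau^2}=d\big[(\boldsymbol\xi\times\nabla\boldsymbol\xi)\cdot\mathbf u\big].
\tag{5}
$$

The second follows because $\nabla_\tau\mathbf u=\nabla\boldsymbol\xi$ and $\nabla_\tau\boldsymbol\xi=0$, while $\mathbf t\cdot\boldsymbol\xi$ is constant along a geodesic. To first order in $B$, the anomaly thus only shifts the connection. The quadratic Lagrangian is

$$
\begin{gathered}
\mathcal L_\xi=\tfrac12f^2\big[(\partial_\mu\boldsymbol\xi+\boldsymbol{\mathcal A}_\mu\times\boldsymbol\xi)^2-\boldsymbol\xi\cdot(m^2+\Sigma)\boldsymbol\xi\big],\qquad \boldsymbol{\mathcal A}=\boldsymbol\Gamma+\mathbf w,\\
\mathbf w^\rho=-\frac{\epsilon^{\mu\nu\rho\sigma}\partial_\mu B_\nu\,\mathbf u_\sigma}{8\pi^2f^2},\qquad
\Sigma^{ij}=\big[\mathbf u_\mu\!\cdot\mathbf u^\mu+m^2(N^0-1)\big]\delta^{ij}-u^i_\mu u^{j\mu}.
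\end{gathered}
\tag{6}
$$

The amplitude is the sum of tree graphs built from eqs. (2)–(4) and from the one-loop action $W$ of eq. (6).

The field $\mathbf w$ contains at least one pion. The fields $\Sigma$ and $\boldsymbol\Gamma-v\hat{\mathbf 3}$ contain at least two. Hence we need $W$ only up to its three-point vertices. Define, with $m^2\to m^2-i0$ throughout,

$$
\begin{aligned}
\bar J(x)&=-\frac1{16\pi^2}\int_0^1dy\,\ln\Big[1-y(1-y)\frac{x}{m^2}\Big],\\
\bar\Pi(x)&=\frac{x-4m^2}{3x}\bar J(x)+\frac1{72\pi^2},\qquad H(x)=\frac{x\,\bar\Pi(x)}{2f^2}.
\end{aligned}
\tag{7}
$$

The unsubtracted functions are $J=J(0)+\bar J$ and $\Pi=\frac13J(0)+\bar\Pi$. For plane waves $\boldsymbol{\mathcal A}=\mathbf n_iz_ie^{ik_ix}$, the vertices are

$$
\begin{aligned}
W_{\Sigma\Sigma'}&=\tfrac12J(k^2)\,{\rm tr}\,\Sigma\Sigma',\\
W_{\mathcal{AA}}&=-\mathbf n_1\!\cdot\mathbf n_2\,\Pi(k^2)\,(k^2z_1\!\cdot z_2-k\!\cdot\!z_1\,k\!\cdot\!z_2),\\
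W_{\mathcal{AA}\Sigma}&=(\mathbf n_1\!\cdot\Sigma\,\mathbf n_2-\mathbf n_1\!\cdot\mathbf n_2\,{\rm tr}\Sigma)\,S,\\
W_{\mathcal{AAA}}&=i\,\mathbf n_1\!\cdot(\mathbf n_2\times\mathbf n_3)\Big[V+\Pi(0)\sum_{\rm cyc}z_1\!\cdot z_2\;z_3\!\cdot(k_1-k_2)\Big].
\end{aligned}
\tag{8}
$$

The vertex $W_{\mathcal A\Sigma}$ vanishes because $\Sigma$ is symmetric.

To evaluate the triangles, give the propagator opposite vertex $i$ the Feynman parameter $x_i$. After shifting the loop momentum $l$, vertex $i$ carries $z_i\cdot(2l+P_i)$, where $P_1=x_1(k_3-k_2)+(x_2-x_3)k_1$ and cyclically. Put

$$
\Delta=m^2-x_2x_3k_1^2-x_3x_1k_2^2-x_1x_2k_3^2,\qquad
\int_x=\frac1{16\pi^2}\int_{x_i\ge0} d^3x\,\delta\Big(1-\sum x_i\Big).
$$

The integration over $l$ gives

$$
\begin{aligned}
S&=\int_x\Big[\frac{z_1\!\cdot\!P_1\;z_2\!\cdot\!P_2}{\Delta}+2z_1\!\cdot z_2\ln\frac\Delta{m^2}\Big]+z_1\!\cdot z_2\,\bar J(k_3^2),\\
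V&=\int_x\Big[\frac{z_1\!\cdot\!P_1\;z_2\!\cdot\!P_2\;z_3\!\cdot\!P_3}{\Delta}+2\ln\frac\Delta{m^2}\sum_{\rm cyc}z_1\!\cdot z_2\;z_3\!\cdot\!P_3\Big].
\end{aligned}
\tag{9}
$$

The last term of $S$ comes from the seagull graph.

The tadpole and the terms containing $J(0)$ add up to the local Lagrangian

$$
\tfrac14J(0)\,{\rm tr}(m^2+\Sigma)^2-\tfrac1{12}J(0)\,\mathbf R_{\mu\nu}\!\cdot\mathbf R^{\mu\nu}+\frac{m^2}{32\pi^2}{\rm tr}\,\Sigma,
\tag{10}
$$

where $\mathbf R$ is the curvature of $\boldsymbol{\mathcal A}$. The part linear in $\mathbf w$ is a chirally invariant operator of order $p^6$, so it is absorbed in eq. (3). From now on $a_i,b_i$ denote the resulting finite, scale-independent constants.

The rest of eq. (10) is the renormalization of Ref. [2]. It replaces $f_0,m_0$ by $f,m$. In $\mathcal L^{(4)}_{\rm even}$ it replaces $N^0$ by $N^0-1$, and $l_i$ by

$$
\hat l_i=\frac{\gamma_i(\bar l_i-1)}{32\pi^2},\qquad(\gamma_1,\gamma_2,\gamma_3,\gamma_4,\gamma_6)=\big(\tfrac13,\tfrac23,-\tfrac12,2,-\tfrac13\big).
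\tag{11}
$$

The pion field is then canonically normalized, and only barred functions remain in eq. (8).

Consider now $\gamma^*(q_1,\varepsilon_1)\gamma^*(q_2,\varepsilon_2)\to\pi^+(p_+)\pi^-(p_-)\pi^0(p_0)$. Gauge invariance allows us to take $q_i\cdot\varepsilon_i=0$. We assign photon 1 to $B$ and photon 2 to $v$, and add the other assignment at the end. With $Q=q_1+q_2$ and $j=+,-,0$, let

$$
\begin{gathered}
s=Q^2,\qquad s_j=(Q-p_j)^2,\qquad t_j=(q_1-p_j)^2,\\
\kappa_\pm=\frac{2p_\pm\!\cdot\varepsilon_2}{q_2^2-2p_\pm\!\cdot q_2},\qquad r=\frac{s_0-m^2}{m^2-s}.
\end{gathered}
\tag{12}
$$

By isospin, the amplitude equals that for $\pi^1\pi^1\pi^3$. We therefore start from $N^1=e^{ip_+x}+e^{ip_-x}$ and $N^3=e^{ip_0x}$. A subscript will indicate the product of plane waves whose coefficient is taken.

The lowest-order equation of motion gives $N^2_{v\pm}=i\kappa_\pm$ and $N^3_{+-0}=r$. Equations (1) and (6) then yield

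$$
\begin{aligned}
&u^1_\pm=ip_\pm,\qquad u^3_0=ip_0,\qquad u^2_{v\pm}=\varepsilon_2-\kappa_\pm(p_\pm-q_2),\\
&u^3_{+-0}=i\big[rQ+\tfrac12(p_++p_-)\big],\qquad\Gamma^3_v=\varepsilon_2,\qquad\Gamma^2_{\pm0}=\tfrac i2(p_0-p_\pm),\\
&\Gamma^1_{v\pm0}=\tfrac12\varepsilon_2+\tfrac12\kappa_\pm(p_0-p_\pm+q_2),\\
&\Gamma^3_{v+-}=-\varepsilon_2+\tfrac12\sum_\pm\kappa_\pm(p_\pm-p_\mp-q_2),\\
&\Sigma_{+-}=-{\rm diag}(m^2,\,s_0-m^2,\,s_0-m^2),\qquad\Sigma^{13}_{\pm0}=\tfrac12(s_\mp-2m^2).
\end{aligned}
\tag{13}
$$

Write $\langle x,y\rangle=\epsilon^{\mu\nu\rho\sigma}\varepsilon_{1\mu}q_{1\nu}x_\rho y_\sigma$. Inside this bracket $q_2$ may be replaced by $p_++p_-+p_0$. Define

$$
E=\langle\varepsilon_2,q_2\rangle,\qquad
X=\langle\varepsilon_2+\kappa_+p_-+\kappa_-p_+,\,p_0\rangle,\qquad
Y=\epsilon^{\mu\nu\rho\sigma}\varepsilon_{1\mu}q_{2\nu}\varepsilon_{2\rho}p_{0\sigma}.
\tag{14}
$$

The amplitude through order $p^6$ is

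$$
\mathcal M_{+-0}=\frac{e^2}{4\pi^2f^3}\Big[T_0+T_c+T_e+T_2+T_3+(q_1,\varepsilon_1\leftrightarrow q_2,\varepsilon_2)\Big].
\tag{15}
$$

We derive the five terms in turn.

On the background (13), $-B\wedge\omega$ gives $X+Y$, and $B\wedge dv\wedge\alpha$ gives $-2Y-(1+r)E$. The operator $N^3dB\wedge dv$ gives $-rE$, and the operator $dB\wedge\epsilon_{abc}N^aDN^bDN^c$ gives $2E-6X$. Finally, $\tilde B=q_1^2B$. Equations (2) and (3) thus contribute

$$
\begin{aligned}
T_0&=X-\tfrac12(1+r)E,\\
T_c&=b_0\big(X-\tfrac13E\big)-\tfrac12a_0\,rE+q_1^2\big\{b_1(X+Y)-a_1\big[2Y+(1+r)E\big]\big\}.
\end{aligned}
\tag{16}
$$

The term $T_e$ collects the corrections to the even vertices in the pole graphs. The $l_6$ term and $W_{\mathcal{AA}}$ multiply the $\gamma\pi\pi$ vertex by $F_V(q_2^2)=1+H(q_2^2)-\hat l_6q_2^2/f^2$. This also holds when a pion is off shell.

For the four-pion vertex, give the off-shell $\pi^3$ the momentum $p_4=-Q$. The additional backgrounds are

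$$
\Sigma_{04}=-{\rm diag}(s_0-s,\,s_0-s,\,m^2),\qquad
\Sigma^{13}_{\pm4}=\tfrac12(s_\pm-m^2-s),\qquad
\Gamma^2_{\pm4}=\tfrac i2(p_4-p_\pm).
$$

Then $W_{\Sigma\Sigma'}$, $W_{\mathcal{AA}}$ and $\mathcal L^{(4)}_{\rm even}$ replace $s_0-m^2$ in the numerator of $r$ by $s_0-m^2+A_\pi$. This gives

$$
\begin{aligned}
T_e={}&\frac{A_\pi E}{2(s-m^2)}+\big[F_V(q_2^2)-1\big]\sum_\pm\kappa_\pm\langle p_\mp,p_0\rangle,\\
f^2A_\pi={}&\tfrac12\big[s_0(s_0-s)+m^2(s_0-m^2)\big]\bar J(s_0)+2\hat l_1(s_0-2m^2)(s_0-m^2-s)\\
&+\sum_\pm\Big\{(s_\pm-2m^2)(s_\pm-m^2-s)\big[\tfrac14\bar J(s_\pm)+\hat l_2\big]+\tfrac12f^2H(s_\pm)(s_0-s_\mp)\Big\}\\
&+\hat l_4m^2(2s_0-m^2-s)+2\hat l_3m^4 .
\end{aligned}
\tag{17}
$$

The remaining graphs contain $\mathbf w$. Each two-point graph contributes $iH(k^2)\langle\Gamma^a,u^a\rangle$, where $k$ is the momentum of $\Gamma^a$. The longitudinal term of $W_{\mathcal{AA}}$ drops out, because in each case either $k\cdot\Gamma^a=0$ or $\langle k,u^a\rangle=0$. The possible pairings are

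$$
(\Gamma^3_v,u^3_{+-0}),\qquad(\Gamma^3_{v+-},u^3_0),\qquad(\Gamma^2_{\mp0},u^2_{v\pm}),\qquad(\Gamma^1_{v\pm0},u^1_\mp).
$$

In this order they give

$$
\begin{aligned}
T_2={}&-H(q_2^2)\big[rE+\tfrac12\langle\varepsilon_2,p_++p_-\rangle\big]+H(t_0)X\\
&+\sum_\pm H(s_\pm)\big[\kappa_\pm\langle p_\mp,p_0\rangle+\tfrac12\langle\varepsilon_2,p_0-p_\mp\rangle\big]\\
&+\sum_\pm H(t_\mp)\big[\kappa_\pm\langle p_\mp,p_0\rangle-\tfrac12\langle\varepsilon_2,p_\mp\rangle\big].
\end{aligned}
\tag{18}
$$

In a triangle graph, $\mathbf w$ carries photon 1 and one pion $j$. The second vertex carries photon 2, and the third carries the other two pions. Thus

$$
k_1=p_j-q_1,\qquad k_2=-q_2,\qquad k_3=Q-p_j,\qquad z_2=\varepsilon_2.
$$

We take $z_1\cdot y=\langle y,p_j\rangle$, so that $4\pi^2w=z_1/2f^2$. The isospin factor of $S$ in eq. (8) is $s_0$ for $j=0$ and $\frac12(s_\pm-2m^2)$ for $j=\pm$.

The function $V$ occurs only for $j=\pm$. There $\mathbf n_1\cdot(\mathbf n_2\times\mathbf n_3)=-1$ and $z_3=\frac i2d_\pm$, with $d_\pm=p_0-p_\mp$. All three $z_i$ are transverse, so $z_i\cdot P_i=-2x_i\,z_i\cdot k_{i+1}$. Equation (9) then gives

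$$
\begin{aligned}
T_3={}&\frac1{4f^2}\Big\{2s_0S_0+\sum_\pm\big[(s_\pm-2m^2)S_\pm+V_\pm\big]\Big\},\\
S_j={}&\big[\bar J(s_j)+2L\big]\langle\varepsilon_2,p_j\rangle-4I_{12}\,(\varepsilon_2\!\cdot k_3)\langle q_2,p_j\rangle,\\
V_\pm={}&\big[8I_{123}(\varepsilon_2\!\cdot k_3)(d_\pm\!\cdot q_2)+4L_1\,\varepsilon_2\!\cdot d_\pm\big]\langle q_2,p_\pm\rangle\\
&-4L_2(\varepsilon_2\!\cdot k_3)\langle d_\pm,p_\pm\rangle-4L_3(d_\pm\!\cdot q_2)\langle\varepsilon_2,p_\pm\rangle .
\end{aligned}
\tag{19}
$$

The scalar functions are evaluated at $(k_1^2,k_2^2,k_3^2)=(t_j,q_2^2,s_j)$. They are defined by

$$
L=\int_x\ln\frac{\Delta}{m^2},\qquad L_i=\int_xx_i\ln\frac{\Delta}{m^2},\qquad I_{i\dots l}=\int_x\frac{x_i\cdots x_l}{\Delta}.
\tag{20}
$$

All of them reduce, in the manner of Ref. [13], to $\bar J$ and the scalar triangle $C=\int_x\Delta^{-1}$, which is known in terms of dilogarithms [14]. Let $\lambda(a,b,c)=(a-b-c)^2-4bc$ and $\lambda_k=\lambda(k_1^2,k_2^2,k_3^2)$, and set

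$$
c_{ij}=-\frac{2k_i\!\cdot k_j}{\lambda_k},\qquad
\bar x_i=\frac{k_i^2(2k_i^2-k_1^2-k_2^2-k_3^2)}{\lambda_k},\qquad
\bar\Delta=m^2+\frac{k_1^2k_2^2k_3^2}{\lambda_k}.
$$

On the plane $\sum x_i=1$ one has

$$
\sum_jc_{ij}\partial_j\Delta=x_i-\bar x_i,\qquad\sum_i(x_i-\bar x_i)\partial_i\Delta=2(\Delta-\bar\Delta).
$$

Both derivatives are tangent to the plane, so we can integrate by parts. On the edge $x_j=0$, with parameter $y$ and the same factor $1/16\pi^2$, three integrals occur:

- $\ln(\Delta/m^2)$ integrates to $-\bar J_j$;
- $y(1-y)\ln(\Delta/m^2)$ integrates to $\frac14(\bar\Pi_j-\bar J_j)$;
- $\Delta\ln(\Delta/m^2)-\Delta+m^2$ integrates to $f^2H_j$.

Here the index $j$ on a function means the argument $k_j^2$. We obtain

$$
\begin{aligned}
L&=\bar\Delta\,C-\frac1{32\pi^2}-\frac12\sum_j\bar x_j\bar J_j,\\
L_i&=\bar x_iL-f^2\sum_jc_{ij}H_j,\qquad I_i=\bar x_iC+\sum_jc_{ij}\bar J_j,\\
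I_{12}&=\bar x_1I_2-c_{12}L+\tfrac12(c_{11}\bar J_1+c_{13}\bar J_3),\\
I_{123}&=\bar x_3I_{12}-c_{31}L_2-c_{32}L_1+\tfrac14c_{33}(\bar J_3-\bar\Pi_3).
\end{aligned}
\tag{21}
$$

Near $\lambda_k=0$ one should use eq. (20) directly. For $k_2^2=0$ the triangle is elementary:

$$
C=\frac{g(k_3^2)-g(k_1^2)}{8\pi^2(k_3^2-k_1^2)},\qquad g(x)=\arcsin^2\frac{\sqrt x}{2m}.
$$

This completes the charged amplitude.

The neutral amplitude is the sum of eq. (15) over cyclic permutations of the pions [9]. We use real pion fields, without the Condon–Shortley sign. The cyclic sums of $X$, $Y$ and $r$ are $E$, $-E$ and $-s/(s-m^2)$. All terms with $V$, $H(s_j)$ or $H(t_j)$ cancel, which leaves

$$
\begin{aligned}
\mathcal M_{000}={}&\frac{e^2}{4\pi^2f^3}\Big\{\frac{E}{s-m^2}\Big[m^2\big(1+a_1(q_1^2+q_2^2)+H(q_1^2)+H(q_2^2)\big)+a_0s+A_{000}\Big]\\
&\qquad\qquad+\frac1{f^2}\sum_j(s_j-m^2)(S_j+S_j')\Big\},\\
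f^2A_{000}={}&\sum_j\big[(s_j-s)(s_j-m^2)+\tfrac12m^4\big]\bar J(s_j)+2(\hat l_1+\hat l_2)\Big(\sum_js_j^2-s^2-3m^4\Big)\\
&-\hat l_4m^2(s-3m^2)+6\hat l_3m^4 .
\end{aligned}
\tag{22}
$$

Here $S_j'$ is $S_j$ with the photons exchanged.

The pion poles identify the four constants of eq. (3). At $s=m^2$, the combination $(s_0-m^2+A_\pi)/f^2$ is the one-loop $\pi\pi$ amplitude of Ref. [2], and the residue is its product with $F_{\pi\gamma\gamma}$. The residue at $(p_\pm-q_2)^2=m^2$ is proportional to $F_VF_{3\pi}$. We find

$$
\begin{aligned}
4\pi^2f\,F_{\pi\gamma\gamma}&=1+a_0+a_1(q_1^2+q_2^2)+H(q_1^2)+H(q_2^2),\\
4\pi^2f^3F_{3\pi}&=1+b_0+b_1q_1^2+H(s_\pm)+H(t_\mp)+H(t_0).
\end{aligned}
\tag{23}
$$

These are the known one-loop forms of $\pi^0\to\gamma^*\gamma^*$ and $\gamma^*\to3\pi$ [15]. Equations (15) and (22) therefore contain no constant of their own, whatever the photon masses.

Our result passes four further checks.

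1. For $q_2^2=0$ and $\varepsilon_2\to q_2$, the term $T_2$ becomes $\frac12\sum_\pm[H(t_\pm)-H(s_\pm)]\langle d_\pm,p_\pm\rangle$. The Ward identity $V(z_1,k_2,z_3)=2f^2(H_1-H_3)\,z_1\cdot z_3$ shows that $T_3$ cancels it. The other terms vanish separately.

2. For $m=0$ and $p_0\to0$, the term $T_2$ becomes $\frac12\sum_\pm[H(q_2^2)-H(t_\pm)]\langle\varepsilon_2,p_\pm\rangle$. The Ward identity in $z_3$ shows that $T_3$ again cancels it. This is the Adler zero.

3. The divergence of $T_2+T_3$ follows by setting $H(x)\to hx$ and, in $V_\pm$, $L_i\to-f^2h$, with $h=\Pi(0)/2f^2$. After the photon exchange is added, it equals $T_c$ with $(a_0,a_1,b_0,b_1)=h(0,1,3m^2,1)$. This is what eq. (23) requires.

4. For real photons, $T_0$ is eq. (6) of Ref. [8], up to the overall sign convention. With $a_0=0$, our eq. (22) reproduces eq. (10) of that paper, whose functions are $N=-16\pi^2\bar J$ and $R=-8\pi^2(\bar J+2L)$.

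We have not compared the real-photon limit of eq. (15) term by term with the charged amplitude of Ref. [9].

The cross section for transverse photons is

$$
d\sigma=\frac{\overline{|\mathcal M|^2}\,d\Phi_3}{2\lambda^{1/2}(s,q_1^2,q_2^2)},
$$

with a further factor $1/3!$ for $3\pi^0$. At threshold it can be given analytically. There $p_j=Q/3$, so $\langle q_2,p_j\rangle=0$ and $\mathcal M_{000}=3\mathcal M_{+-0}$. Inserting $s=9m^2$, $s_j=4m^2$ and $\bar J(4m^2)=1/8\pi^2$ in eq. (22) gives

$$
\begin{aligned}
\mathcal M_{+-0}={}&\frac{e^2E}{96\pi^2f^3}\,G(q_1^2,q_2^2),\\
G={}&1+9a_0+a_1(q_1^2+q_2^2)+H(q_1^2)+H(q_2^2)\\
&+\zeta\Big[24Z(q_1^2,q_2^2)+24Z(q_2^2,q_1^2)-\tfrac{87}2-12\bar l_1-24\bar l_2-\tfrac32\bar l_3-6\bar l_4\Big].
\end{aligned}
\tag{24}
$$

Here $\zeta=m^2/16\pi^2f^2$, and

$$
Z(q_1^2,q_2^2)=2+32\pi^2L\big(\tfrac13(2q_1^2+q_2^2)-2m^2,\;q_2^2,\;4m^2\big).
$$

The factor $E$ vanishes for a longitudinal photon, and its transverse average is $\overline{|E|^2}=\lambda(s,q_1^2,q_2^2)/8$. Near threshold the phase space is $\Phi_3=(\sqrt s-3m)^2/(192\sqrt3\,\pi^2)$. For $q_i^2\le0$, the leading threshold behaviour is therefore

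$$
\sigma_{+-0}=\frac23\,\sigma_{000}=\frac{\alpha_{\rm em}^2\,\lambda^{1/2}(9m^2,q_1^2,q_2^2)\,(\sqrt s-3m)^2}{2^{16}\cdot27\sqrt3\;\pi^4f^6}\;G(q_1^2,q_2^2)^2 .
\tag{25}
$$

At leading order $G=1$ for all photon masses. For real photons this agrees with the threshold formula of Ref. [8].

For a single-tag experiment we need $G(q^2,0)$. Let $\ell=\ln(2+\sqrt3)$. Equation (21) gives

$$
Z(0,0)=\frac{\pi^2+\ell^2}{6}+\frac{\ell}{\sqrt3}-1 .
$$

The derivative of $Z(q^2,0)+Z(0,q^2)$ at $q^2=0$ is $-32\pi^2(I_{13}+I_{23})$. Permuting the indices in eq. (21), we find it to be $-(6-\sqrt3\,\ell)/18m^2$. Hence

$$
\begin{aligned}
G(0,0)&=1+9a_0+\zeta\Big[8\pi^2+8\ell^2+16\sqrt3\,\ell-\tfrac{183}2-12\bar l_1-24\bar l_2-\tfrac32\bar l_3-6\bar l_4\Big],\\
\frac{\partial G}{\partial q^2}\Big|_{0}&=a_1-\frac{8-4\ell/\sqrt3}{16\pi^2f^2}.
\end{aligned}
\tag{26}
$$

The slope depends only on $f$ and on the slope $a_1$ of the pion transition form factor. For $f=92.2$ MeV its loop term is $-3.7\ {\rm GeV}^{-2}$, while $a_1\simeq1.7\ {\rm GeV}^{-2}$ [16]. The triangle graphs thus reverse the sign of the slope that one would get by multiplying the tree amplitude by the transition form factor.

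With $m=139.6$ MeV and $(\bar l_1,\bar l_2,\bar l_3,\bar l_4)=(-0.4,\,4.3,\,2.9,\,4.4)$ [2,17], eq. (26) gives $G(0,0)\simeq-0.3+9a_0$. The error on $\bar l_1$ alone changes this by $0.1$.

The amplitudes (15) and (22) are complete to order $p^6$, and they apply when $s$ and $|q_i^2|$ are well below $m_\rho^2$. Kaon and $\eta$ loops are contained in the constants. The isospin-violating $\eta$ pole is absent and must be added near $\sqrt s=m_\eta$. At threshold the tree amplitude is suppressed by $m^2/(s-m^2)=1/8$, and the one-loop term exceeds it. The numerical value of $G(0,0)$ may therefore change appreciably at order $p^8$, which we have not calculated.
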